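\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SaS}{S\alpha S}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\tN}{\tilde N}
\newcommand{\tP}{\tilde\Phi}
\newcommand{\one}{\mathbf{1}}

\title{Point Processes Induced by Arbitrary\\ Stationary Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the normalized point processes of extremes of a stationary symmetric $\alpha$-stable random field indexed by $\Zd$, with no assumption on the action that generates it. We give a deterministic necessary and sufficient condition for convergence to a nonzero limit. We also identify all possible limits. They are the scale homogeneous cluster Poisson random measures, and every free conservative action produces each of them. Every ergodic field has an explicit normalization under which the sequence is tight and no limit point is deterministic, although passing to subsequences cannot be avoided. The group theoretic limit theorem of Roy (2010) is freed from both its dissipativity hypothesis and its cocycle hypothesis. The main tool is a principle of one large jump, which we deduce from tightness alone.
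\end{abstract}

\section{Introduction}

Let $\bX=\{X_t\}_{t\in\Zd}$ be a nonzero stationary symmetric $\alpha$-stable ($\SaS$) random field, $0<\alpha<2$, and let $B_n=\{t\in\Zd:\|t\|_\infty\le n\}$. Given positive constants with
\[
a_n\ge1,\qquad b_n\to\infty,
\]
which is assumed throughout, we form the normalized point processes
\begin{equation}\label{N}
\tN_n=\frac1{a_n}\sum_{t\in B_n}\delta_{X_t/b_n},\qquad n\ge1.
\end{equation}
They are random elements of $\mM$, the Radon measures on $[-\infty,\infty]\setminus\{0\}$ with the vague topology. The constant $b_n$ measures the height of the extremes and $a_n$ the size of their clusters. We ask when $\tN_n$ converges weakly, what the limit can be, and how to choose the constants.

For independent observations one takes $a_n=1$ and $b_n=n^{d/\alpha}$, and the limit is Poisson; see \citet{res}. Weak dependence leads to cluster Poisson limits, as in \citet{dr} and \citet{dh}; see also \citet{hl} for excursion random measures. For stable processes, \citet{rs} replaced weak dependence by dissipativity of the underlying nonsingular action, and showed by examples that conservative actions allow quite different behaviour. The work closest to ours is \citet{roy}. Theorem 4.1 there treats actions that become dissipative modulo their kernel, assuming that the cocycle is trivial on the kernel. If the kernel has rank $q$, then \eqref{N} converges with $a_n=n^q$ and $b_n=n^{(d-q)/\alpha}$.

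The corresponding large deviations were obtained by \citet{fr}. Further point process limits for dissipative actions are in \citet{sr} and \citet{ss}. For particular conservative actions, such as shifts of null recurrent Markov chains, maxima and random sup measures were analysed by \citet{os}, \citet{sw} and \citet{cs}. \citet{roy} pointed out that there was no general result on point processes in the conservative case, even for $d=1$, and we know of none obtained since.

We answer the three questions without restricting the action. For nondecreasing $a_n$, Theorem \ref{main} characterizes convergence to a nonzero limit through deterministic integrals of the kernel. Theorems \ref{jump} and \ref{univ} determine the class of all limits. Theorem \ref{exist} gives normalizing constants for every ergodic field. Theorem \ref{periods} computes the limit under Roy's normalization with neither of his hypotheses. The known passage from the field to the terms of its Poisson series rests on moment bounds, which need information on the growth of $b_n$. We show that this passage is valid whenever $\{\tN_n\}$ is tight. For the converse, we show that stationarity itself forces the required growth.

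Section \ref{prelim} collects the background. The general results are stated in Section \ref{general}, and those that involve the action in Section \ref{action}. Their proofs occupy Sections \ref{proofs1} and \ref{proofs2}. Section \ref{examples} contains two applications and the counterexamples that delimit our results.

\section{Preliminaries}\label{prelim}

By \citet{ros95,ros00}, $\bX$ has the law of $\{\int_Sf_t\,dM\}_{t\in\Zd}$, where $M$ is an $\SaS$ random measure with $\sigma$-finite control measure $\mu$ on a standard Borel space $S$, and
\begin{equation}\label{rep}
f_t=c_t\,w_t^{1/\alpha}\,f\circ\phi_t,\qquad w_t=\frac{d\mu\circ\phi_t}{d\mu}.
\end{equation}
Here $f\in L^\alpha(\mu)$, $\{\phi_t\}$ is a nonsingular $\Zd$-action and $\{c_t\}$ is a $\pm1$-valued cocycle. We may assume that $(f_t(s))_t\ne0$ for every $s$. Put $\sigma^\alpha=\int|f|^\alpha d\mu$. For any $h\in L^\alpha(\mu)$, define $h_t$ as in \eqref{rep}.

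A set is wandering if its translates are disjoint. The action is dissipative if $S$ is the union of the translates of a wandering set. Integration over that set then gives $\sum_t|h_t|^\alpha<\infty$ a.e. The action is conservative if all wandering sets are null. In that case Proposition 4.1 of \citet{roysam} gives
\begin{equation}\label{cons}
\int\max_{t\in B_n}|h_t|^\alpha\,d\mu=o(|B_n|),\qquad h\in L^\alpha(\mu).
\end{equation}

Let $\nu_\alpha$ be the symmetric measure on $\R\setminus\{0\}$ with $\nu_\alpha(|x|>r)=r^{-\alpha}$. The Maharam extension
\[
\hat\phi_t(x,s)=\big(xc_t(s)w_t(s)^{1/\alpha},\phi_t(s)\big)
\]
is an action that preserves $\hat\mu=\nu_\alpha\otimes\mu$; see \citet{eroy} for its role in the theory of stable processes. The function $\hat f(x,s)=xf(s)$ satisfies $\hat f\circ\hat\phi_t(x,s)=xf_t(s)$. Let $Q$ be the image of $\hat\mu$ under $(x,s)\mapsto(xf_t(s))_{t\in\Zd}$. This measure on $\R^{\Zd}$ is invariant under the shifts $(\theta_uy)_t=y_{t+u}$. Its marginals equal $\sigma^\alpha\nu_\alpha$ away from zero, and for $F\ge0$,
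\begin{equation}\label{hom}
\int F(cy)\,Q(dy)=|c|^\alpha\int F(y)\,Q(dy),\qquad c\ne0.
\end{equation}

Let $\mathcal P=\sum_i\delta_{y^i}$ be a Poisson random measure with mean measure $Q$, written $PRM(Q)$. A comparison of characteristic functions shows that, after multiplying $\bX$ by a constant that depends only on $\alpha$, we can take
\begin{equation}\label{series}
X_t=\lim_{\epsilon\downarrow0}\sum_iy^i_t\,\one\{|y_t^i|>\epsilon\}\qquad\text{a.s.}
\end{equation}
We use this version from now on. The Mecke equation \citep[Chapter 4]{lp} states that, for $F\ge0$,
\[
E\sum_iF(y^i,\mathcal P-\delta_{y^i})=\int EF(y,\mathcal P)\,Q(dy).
\]

The letter $g$ always denotes a nonnegative continuous function with compact support in $[-\infty,\infty]\setminus\{0\}$. We set $g(0)=0$ and discard point masses at zero. Random measures $\xi_n$ form a tight sequence if and only if $\{\xi_n(|x|>\epsilon)\}$ is tight for every $\epsilon>0$. A tight sequence converges if and only if the Laplace exponents $-\log Ee^{-\xi_n(g)}$ converge for all $g$. The Laplace exponent of an infinitely divisible random measure has a unique representation
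\begin{equation}\label{LK}
\gamma(g)+\int(1-e^{-\xi(g)})\,\Pi(d\xi),
\end{equation}
where $\gamma\in\mM$ and $\Pi$ is a measure on $\mM\setminus\{0\}$ for which these integrals are finite. For these facts see \citet{kal}, in particular Theorem 6.1.

Write $D_x\xi$ for the image of $\xi\in\mM$ under multiplication by $x$. An \emph{$\alpha$-cluster measure} is a random measure distributed as
\begin{equation}\label{cluster}
c\,\nu_\alpha+\sum_iD_{j_i}\Delta_i,\qquad \sum_i\delta_{(j_i,\Delta_i)}\sim PRM(\nu_\alpha\otimes\Lambda),
\end{equation}
where $c\ge0$ and $\Lambda$ is a finite measure on $\mM$ such that
\begin{equation}\label{radon}
\iint 1\wedge (D_x\Delta)(|z|\ge1)\;\nu_\alpha(dx)\Lambda(d\Delta)<\infty.
\end{equation}
The last condition says that the sum in \eqref{cluster} is Radon.

\section{The General Case}\label{general}

For integers $k\ge0$ put
\[
\Phi_n(k)=\int_S\;\max_{A\subseteq B_n,\,|A|\le k}\;\sum_{t\in A}|f_t|^\alpha\,d\mu,
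\]
and interpolate linearly between the integers. The sequence $\Phi_n(1)^{1/\alpha}$ was introduced by \citet{sam04} to study maxima. Set $\tP_n(u)=\Phi_n(a_nu)/(a_nb_n^\alpha)$. The condition that governs tightness is
\begin{equation}\label{T}
\lim_{u\to\infty}\limsup_{n\to\infty}\frac{\tP_n(u)}u=0.
\end{equation}
Following \citet{dr} and \citet{rs}, we compare $\tN_n$ with the measure that records the terms of \eqref{series} separately,
\[
L_n=\frac1{a_n}\sum_i\sum_{t\in B_n}\delta_{y^i_t/b_n}.
\]
Its Laplace exponent is
\begin{equation}\label{Psi}
\Psi_n(g)=\iint\Big(1-\exp\Big\{-\frac1{a_n}\sum_{t\in B_n}g\big(xf_t(s)/b_n\big)\Big\}\Big)\nu_\alpha(dx)\mu(ds).
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $\bX$ be any stationary $\SaS$ random field, and let $a_n$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] $\tN_n$ converges weakly in $\mM$ to a limit that is not almost surely zero.
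\item[(ii)] Condition \eqref{T} holds, and $\Psi(g)=\lim_n\Psi_n(g)$ exists for all $g$ and is positive for some $g$.
\end{enumerate}
The limit is then an $\alpha$-cluster measure with Laplace functional $e^{-\Psi(g)}$.
\end{thm}

It rests on the next theorem, in which $a_n$ need not be monotone.

\begin{thm}\label{jump}
For any stationary $\SaS$ random field the following statements hold, also along any subsequence.
\begin{enumerate}
\item[(i)] If $\{\tN_n\}$ is tight, then \eqref{T} holds, $\tN_n(g)-L_n(g)\to0$ in probability for all $g$, and every weak limit point of $\{\tN_n\}$ is an $\alpha$-cluster measure.
\item[(ii)] The sequence $\{\tN_n\}$ is tight if \eqref{T} holds and
\begin{equation}\label{G}
|B_n|/a_n=O(b_n^\beta)\quad\text{for some }\beta<\infty.
\end{equation}
\end{enumerate}
\end{thm}

The function $\Phi_n$ also tells us how to normalize.

\begin{thm}\label{exist}
Let $\bX$ be ergodic, and define
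\[
a_n=\max\big\{a>0:\Phi_n(a)\ge\sqrt2\,\Phi_n(a/2)\big\},\qquad b_n^\alpha=\Phi_n(a_n)/a_n.
\]
Then $a_n\ge1$, $b_n\to\infty$, $\{\tN_n\}$ is tight, and every weak limit point is a nondeterministic $\alpha$-cluster measure.
\end{thm}

\begin{remark}
For $\alpha\ge1$, Theorem \ref{main} becomes false if the zero limit is admitted, or if the condition on $a_n$ is dropped; see Example \ref{sharp}. In Theorem \ref{exist}, tightness cannot be improved to convergence by any choice of constants; see Example \ref{noconv}. The field $X_t\equiv X_0$ shows that ergodicity cannot be omitted there.
\end{remark}

\begin{remark}
In the models of \citet{sw}, several terms of \eqref{series} can be large at the same site, and this changes the limit law of the maximum. By Theorem \ref{jump}(i), such coincidences never affect the limit of a tight sequence \eqref{N}.
\end{remark}

\section{Point Processes and the Underlying Action}\label{action}

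We first extend the theorem of \citet{roy}. In place of the kernel of the action we use a group of periods that may vary from point to point. For $y\in\R^{\Zd}$ let
\[
K(y)=\{u\in\Zd:\theta_uy=y\},\qquad\Sigma(y)=\sum_{t\in\Zd/K(y)}|y_t|^\alpha.
\]
Write $K(s)$ and $\Sigma(s)$ for their values at $y=(f_t(s))_t$. Let $q$ be the essential infimum of the rank of $K(s)$, let $p=d-q$, and put
\[
S_*=\{s:\operatorname{rank}K(s)=q,\ \Sigma(s)<\infty\}.
\]
If the columns of a matrix $V$ form a basis of a subgroup $K\subseteq\Zd$ of rank $r$, define
\[
\mV_K(z)=\operatorname{Leb}\{\lambda\in\R^r:\|z+V\lambda\|_\infty\le1\},\qquad z\in(-1,1)^d,
\]
with $\mV_{\{0\}}=1$. This number is positive, finite and independent of the basis. When $p=0$ the normalization below is that of the ergodic theorem, so we leave that case aside.

\begin{thm}\label{periods}
For any action and any cocycle such that $p\ge1$,
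\[
n^{-q}\sum_{t\in B_n}\delta_{n^{-p/\alpha}X_t}\ \Rightarrow\ \sum_i\mV_{K(s_i)}(z_i)\sum_{t\in\Zd/K(s_i)}\delta_{j_if_t(s_i)}
\]
in $\mM$. Here $(j_i,s_i,z_i)$ are the points of a Poisson random measure on $(\R\setminus\{0\})\times S_*\times(-1,1)^d$ with mean measure
\[
\frac{|f(s)|^\alpha}{\Sigma(s)\,\mV_{K(s)}(z)}\,\nu_\alpha(dx)\,\mu(ds)\,dz.
\]
The limit vanishes if and only if $\mu(S_*)=0$.
\end{thm}

In this theorem $a_nb_n^\alpha$ has the order of $|B_n|$. For such normalizations the factorization of a cluster into a size and a shape persists for all actions. Fix a strictly positive probability density $h$ with respect to $\hat\mu$. Let $\omega$ have law $h\,d\hat\mu$, let $U_n$ be uniform on $B_n$ and independent of $\omega$, and let $\mathcal I$ be the invariant $\sigma$-field of $\{\hat\phi_t\}$. Define
\[
Z_n=\frac1{a_n}\sum_{t\in B_n}h(\hat\phi_{t-U_n}\omega),\qquad
\kappa(g)=E\Big[\frac{g(\hat f(\omega))}{h(\omega)}\,\Big|\,\mathcal I\Big].
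\]
The size $Z_n$ does not involve $f$, and the shape $\kappa$ does not involve $n$.

\begin{thm}\label{balanced}
If $a_nb_n^\alpha=|B_n|$, then $\{\tN_n\}$ is tight and
\begin{equation}\label{bal}
-\log Ee^{-\tN_n(g)}=E\Big[\frac{1-e^{-Z_n\kappa(g)}}{Z_n}\Big]+o(1).
\end{equation}
Suppose in addition that there is a $[0,\infty]$-valued $Z$ such that $(Z_n,J(\omega))\Rightarrow(Z,J(\omega))$ for every real $\mathcal I$-measurable $J$. Then $\tN_n$ converges for every kernel $f$. The limiting exponent is obtained by replacing $Z_n$ by $Z$, the fraction being extended by continuity.
\end{thm}

Once other normalizations are allowed, the action no longer restricts the limit. Recall that an action is free if $\phi_t(s)\ne s$ a.e.\ for each $t\ne0$.

\begin{thm}\label{univ}
Fix a free conservative action, a cocycle for it, and an $\alpha$-cluster measure $N_*$. There exist a nowhere vanishing $f\in L^\alpha(\mu)$, a nondecreasing sequence $a_n$ and a sequence $b_n\to\infty$ such that $\tN_n\Rightarrow N_*$. If $c=0$ and $\Lambda$ is carried by point measures in \eqref{cluster}, one can take $a_n=1$.
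\end{thm}

\begin{remark}
Theorem \ref{periods} contains Theorem 4.1 of \citet{roy}. In that theorem the action has a kernel $K_0$, and a subgroup $F$, with $F\oplus K_0$ of finite index $l$, acts dissipatively. For $u\in K_0$ we have $f_{t+u}=c_uf_t$, so $2K_0\subseteq K(s)$. Dissipativity gives $0<\sum_{t\in\Zd/2K_0}|f_t(s)|^\alpha<\infty$ a.e. Hence $K(s)/2K_0$ is finite, $q=\operatorname{rank}K_0$ and $S_*=S$ up to a null set, whatever the cocycle.

The limit is unchanged if $K(s)$ is replaced by a subgroup of finite index, because $\mV$ is divided by the index and the sums are multiplied by it. Under Roy's cocycle hypothesis we may therefore use $K_0$. Let $U$ and $V$ be basis matrices of $F$ and $K_0$. The substitution $z=Uv+V\lambda$ carries $dz/\mV_{K_0}(z)$ to $l\,dv$ on his polytope $C$. This gives his formula, up to the conventions for scale constants.
\end{remark}

\begin{remark}
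By Theorems \ref{jump} and \ref{univ}, the limits of \eqref{N} are exactly the $\alpha$-cluster measures. In particular, every free conservative action generates a field whose point processes, with $a_n=1$, have the same Poisson limit as those of independent observations.
\end{remark}

\section{Proofs of Theorems \ref{main}, \ref{jump} and \ref{exist}}\label{proofs1}

Let $r_n(y)=|\{t\in B_n:|y_t|>1\}|$. The number $Q(r_n\ge k)$ is the integral of the $k$th largest of the values $|f_t|^\alpha$, $t\in B_n$. Hence
\begin{equation}\label{PhiQ}
\Phi_n(u)=\int (r_n\wedge u)\,dQ.
\end{equation}
Thus $\Phi_n$ is concave and nondecreasing, and equals $\sigma^\alpha|B_n|$ for $u\ge|B_n|$. By \eqref{hom},
\[
-\log Ee^{-L_n(|x|>\epsilon)/u}=(\epsilon b_n)^{-\alpha}\int\big(1-e^{-r_n/(ua_n)}\big)dQ,
\]
which lies between $\frac12\epsilon^{-\alpha}\tP_n(u)/u$ and $\epsilon^{-\alpha}\tP_n(u)/u$. Therefore
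\begin{equation}\label{TL}
\{L_n\}\text{ is tight if and only if \eqref{T} holds.}
\end{equation}

We need three lemmas. Fix $0<\eta\le\epsilon/2$. Call a pair $(i,t)$ \emph{large} if $t\in B_n$ and $|y_t^i|>\epsilon b_n$. Call a large pair \emph{isolated} if $|X_t-y_t^i|\le\eta b_n$ and $|y_t^k|\le\eta b_n$ for all $k\ne i$. Let $R_n$ be the number of large pairs, and $R_n'$ the number of those that are not isolated. The first lemma bounds the ratio of these counts, uniformly in the size of $B_n$.

\begin{lemma}\label{isolated}
With $0/0=0$, we have $E(R'_n/R_n)\le\frac2{2-\alpha}\,\sigma^\alpha(\eta b_n)^{-\alpha}$.
\end{lemma}

\begin{proof}
Put $r(y)=r_n(y/(\epsilon b_n))$, so that $R_n=\sum_ir(y^i)$. Define the events
\begin{equation}\label{At}
A_t(x)=\{|X_t|>x\ \text{ or }\ \sup\nolimits_k|y_t^k|>x\}.
\end{equation}
By the Mecke equation,
\[
E\frac{R_n'}{R_n}=\sum_{t\in B_n}\int_{|y_t|>\epsilon b_n}E\Big[\frac{\one_{A_t(\eta b_n)}}{R_n+r(y)}\Big]Q(dy).
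\]
Multiplying the points $y^k$ by independent random signs preserves both the law of $\mathcal P$ and the value of $R_n$. Let $\chi(x)=1\wedge(x/(\eta b_n))^2$. The probability of $A_t(\eta b_n)$ over the signs is at most $\sum_k\chi(y_t^k)$. This is trivial if some $|y^k_t|$ exceeds $\eta b_n$, and otherwise it is Chebyshev's inequality. For $r\ge1$, a second use of the Mecke equation gives
\[
E\frac{\sum_k\chi(y_t^k)}{R_n+r}=\int\chi(z_t)\,E\frac1{R_n+r(z)+r}\,Q(dz)\le\rho\,E\frac1{R_n+r},
\]
where $\rho=\int\chi(z_t)Q(dz)=\frac2{2-\alpha}\sigma^\alpha(\eta b_n)^{-\alpha}$. Consequently
\[
E\frac{R'_n}{R_n}\le\rho\int E\frac{r(y)}{R_n+r(y)}\,Q(dy)=\rho\,P(R_n>0),
\]
the last step being the Mecke equation once more.
\end{proof}

The second lemma concerns exceedances made up of small terms. Let $H_n(\delta,\epsilon)$ be the number of $t\in B_n$ such that $|X_t|>\delta b_n$ and $\sup_i|y_t^i|\le\epsilon b_n$.

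\begin{lemma}\label{diffuse}
Suppose that $\{\tN_n\}$ is tight or that \eqref{G} holds. For every $\delta>0$ there is $\epsilon\in(0,\delta)$ such that $H_n(\delta,\epsilon)/a_n\to0$ in probability.
\end{lemma}

\begin{proof}
Assume first tightness, and take $\epsilon=\delta/48$. Split the points of $\mathcal P$ into two classes by independent fair coins. Summing each class as in \eqref{series} gives $X_t=X_t'+X_t''$, where $\bX'$ and $\bX''$ are independent copies of $2^{-1/\alpha}\bX$. Let $J_n$ be the number of $t\in B_n$ at which both $|X'_t|$ and $|X''_t|$ exceed $\epsilon b_n$. Then
\[
E\Big[\frac{J_n}{a_n}\,\Big|\,\bX'\Big]=P(|X_0''|>\epsilon b_n)\cdot\frac1{a_n}\sum_{t\in B_n}\one\{|X_t'|>\epsilon b_n\}.
\]
The first factor tends to zero. The second has the law of $\tN_n(|x|>2^{1/\alpha}\epsilon)$, so it is tight. Hence $J_n/a_n\to0$ in probability.

Now condition on $\mathcal P$, and let $t$ be a site counted by $H_n=H_n(\delta,\epsilon)$. We claim that $J_n$ counts $t$ with probability at least $1/2$. The difference $W=X_t'-X_t''$ is a Rademacher series with coefficients $y_t^i$ and variance $v=\sum_i(y^i_t)^2<\infty$. The site is missed only if $W$ is within $2\epsilon b_n$ of $X_t$ or of $-X_t$.

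If $v\le\delta^2b_n^2/9$, this has probability at most $P(|W|\ge\delta b_n/2\mid\mathcal P)\le4/9$. If $v>\delta^2b_n^2/9$, we use the Berry--Esseen inequality. The distribution function of $W$ differs from that of $N(0,v)$ by at most $v^{-3/2}\sum_i|y_t^i|^3\le\epsilon b_n/\sqrt v$. So each of the two intervals has probability at most
\[
\frac{4\epsilon b_n}{\sqrt{2\pi v}}+\frac{2\epsilon b_n}{\sqrt v}\le\frac{12\epsilon}\delta=\frac14.
\]
This proves the claim.

The number of sites counted by both $H_n$ and $J_n$ is at most $H_n$ and has conditional mean at least $H_n/2$. It is therefore at least $H_n/4$ with conditional probability at least $1/3$. Thus $P(H_n>4\zeta a_n)\le3P(J_n>\zeta a_n)\to0$ for every $\zeta>0$.

Assume next \eqref{G}, and choose $\epsilon<\delta$ with $\alpha\delta/\epsilon>\beta$. Let $Y$ be the sum of those $y_0^i$ with $|y_0^i|\le\epsilon b_n$, and let $\lambda=\alpha(\log b_n)/(\epsilon b_n)$, with $n$ so large that $b_n>1$. For $|x|\le\epsilon b_n$ we have $\cosh(\lambda x)-1\le b_n^\alpha x^2/(\epsilon b_n)^2$. Hence
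\[
\log Ee^{\lambda Y}=\sigma^\alpha\int_{|x|\le\epsilon b_n}(\cosh(\lambda x)-1)\,\nu_\alpha(dx)\le\frac{\alpha\sigma^\alpha\epsilon^{-\alpha}}{2-\alpha}.
\]
It follows that $EH_n\le|B_n|P(|Y|>\delta b_n)=O(|B_n|b_n^{-\alpha\delta/\epsilon})=o(a_n)$.
\end{proof}

The third lemma removes \eqref{G} from the main theorem.

\begin{lemma}\label{growth}
If $a_n$ is nondecreasing, \eqref{T} holds and $\liminf_n\tP_n(1)>0$, then \eqref{G} holds.
\end{lemma}

\begin{proof}
Put $\ell_n=|B_n|/a_n$. Choose $c>0$, $u_0>1$ and $n_0$ such that
\[
\tP_n(1)\ge c,\qquad \tP_n(u_0)/u_0\le2^{-\alpha}c\qquad(n\ge n_0).
\]
Let $C=2^du_0$. We claim that
\begin{equation}\label{double}
n_0\le m\le n\ \text{ and }\ \ell_n\ge C\ell_m\quad\text{imply}\quad b_n\ge2b_m.
\end{equation}
The cube $B_n$ contains $k\ge2^{-d}|B_n|/|B_m|$ disjoint translates of $B_m$. By \eqref{PhiQ} and the shift invariance of $Q$, we have $\Phi_n(ka_m)\ge k\Phi_m(a_m)$. Moreover $u:=ka_m/a_n\ge2^{-d}\ell_n/\ell_m\ge u_0$. Since $\tP_n(u)/u$ is nonincreasing,
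\[
cb_m^\alpha\le\frac{\Phi_m(a_m)}{a_m}\le\frac{\Phi_n(ka_m)}{ka_m}=b_n^\alpha\frac{\tP_n(u)}u\le2^{-\alpha}cb_n^\alpha.
\]
This proves \eqref{double}.

Let $b_*=\min_mb_m>0$. We show by induction on $j$ that $n\ge n_0$ and $\ell_n\ge(3^dC)^j\ell_{n_0}$ imply $b_n\ge2^jb_*$. This is clear for $j=0$. For $j\ge1$, let $m\ge n_0$ be the first index with $\ell_m\ge(3^dC)^{j-1}\ell_{n_0}$. Then $m\le n$. Monotonicity of $a_n$ gives $\ell_{i+1}\le3^d\ell_i$ for all $i$, so $\ell_m\le3^d(3^dC)^{j-1}\ell_{n_0}\le\ell_n/C$. Hence $b_n\ge2b_m\ge2^jb_*$. This yields \eqref{G} with $\beta=\log_2(3^dC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Suppose that $\{\tN_n\}$ is tight. A site with an isolated pair carries no other large pair, and satisfies $|X_t|>\epsilon b_n/2$. Thus $R_n-R_n'\le a_n\tN_n(|x|>\epsilon/2)$. By Lemma \ref{isolated}, $P(R_n'>R_n/2)\to0$. Hence $R_n/a_n=L_n(|x|>\epsilon)$ is tight for every $\epsilon$, and \eqref{T} follows from \eqref{TL}.

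Under the hypothesis of either (i) or (ii), we now know that $\{L_n\}$ is tight and that Lemma \ref{diffuse} applies. Let $g$ vanish on $[-\delta,\delta]$, let $\omega_g$ be its modulus of continuity on $\R$, and take $\epsilon$ from that lemma. Consider separately the sites with no large pair, the sites with an isolated pair, and the remaining sites, all of whose large pairs are counted by $R_n'$. This gives
\[
|\tN_n(g)-L_n(g)|\le\|g\|_\infty\frac{H_n(\delta,\epsilon)+R_n'}{a_n}+\omega_g(\eta)\frac{R_n}{a_n}.
\]
The sequence $R_n/a_n$ is tight and does not depend on $\eta$. For fixed $\eta$, the first term tends to zero in probability by Lemmas \ref{isolated} and \ref{diffuse}. Letting $\eta\downarrow0$, we get $\tN_n(g)-L_n(g)\to0$ in probability. In particular, (ii) holds.

It remains to identify a limit point $N_*$. We use the LePage decomposition argument of \citet{dmz} and \citet{mai}. The Laplace exponent $\Psi$ of $N_*$ is a subsequential limit of $\Psi_n$. By \eqref{hom}, $D_xN_*$ has exponent $|x|^\alpha\Psi$. So $N_*$ is infinitely divisible, and uniqueness in \eqref{LK} gives
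\[
D_x\gamma=|x|^\alpha\gamma,\qquad\Pi\circ D_x^{-1}=|x|^\alpha\Pi\qquad(x\neq0).
\]
The first identity forces $\gamma=c\nu_\alpha$. For $\xi\in\mM\setminus\{0\}$ define $\|\xi\|>0$ by
\[
\|\xi\|^{\alpha/2}=\int_0^\infty1\wedge\xi(|z|>r)\;d(r^{\alpha/2}),
\]
so that $\|D_x\xi\|=|x|\,\|\xi\|$. The part of this integral over $r^{\alpha/2}\le1/2$ is at most $1/2$. The rest is $\Pi$-integrable, because $\int1\wedge\xi(|z|>r)\,\Pi(d\xi)$ is a finite multiple of $r^{-\alpha}$. Thus $\|\xi\|<\infty$ for $\Pi$-a.e.\ $\xi$, and
\[
\Lambda(\cdot)=\Pi\big(\|\xi\|>1,\ D_{1/\|\xi\|}\xi\in\cdot\big)
\]
is a finite measure. It is invariant under $D_{-1}$, and replacing the threshold $1$ by $r$ multiplies it by $r^{-\alpha}$. Hence $\Pi$ is the image of $\nu_\alpha\otimes\Lambda$ under $(x,\Delta)\mapsto D_x\Delta$. This proves \eqref{cluster} and \eqref{radon}. Every step applies equally along a subsequence.
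\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then by Theorem \ref{jump}(i) condition \eqref{T} holds and $L_n$ has the same limit as $\tN_n$. This gives (ii) and the description of the limit.

Assume (ii). By \eqref{TL}, $L_n$ converges to a nonzero random measure with exponent $\Psi$. If $g$ vanishes on $[-\delta,\delta]$, then $\Psi_n(g)\le(1\vee\|g\|_\infty)\delta^{-\alpha}\tP_n(1)$. Hence $\liminf_n\tP_n(1)>0$, and Lemma \ref{growth} gives \eqref{G}. By the two parts of Theorem \ref{jump}, $\tN_n$ has the same limit as $L_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The continuous function $\Phi_n(a)/\Phi_n(a/2)$ equals $2$ at $a=1$ and equals $1$ for $a\ge2|B_n|$. So $1\le a_n\le2|B_n|$. Maximality of $a_n$ gives $\tP_n(2^k)\le2^{k/2}$ for $k\ge0$, and we obtain
\begin{equation}\label{profile}
\tP_n(1/2)=2^{-1/2},\qquad\tP_n(1)=1,\qquad\tP_n(u)\le\sqrt{2u}\quad(u\ge1).
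\end{equation}
Thus \eqref{T} holds. Taking $u=2|B_n|/a_n$ yields $b_n^\alpha\ge\frac12\sigma^\alpha(|B_n|/a_n)^{1/2}$, which is \eqref{G}. To prove that $b_n\to\infty$ it now suffices to show that $a_n=o(|B_n|)$.

Let $x$ be so large that the events \eqref{At} have probability at most $1/4$, and fix $t,u\in\Zd$. There is at most one index $i$ such that $|y^i_t|\wedge|y^i_u|>2x$ and $\mathcal P-\delta_{y^i}$ satisfies neither $A_t(x)$ nor $A_u(x)$. If there is one, then $|X_t|\wedge|X_u|>x$. So the Mecke equation gives
\[
P(|X_t|\wedge|X_u|>x)\ge\tfrac12(2x)^{-\alpha}Q(|y_t|\wedge|y_u|>1).
\]
Average over $t,u\in B_n$. By ergodicity the left side then converges to $P(|X_0|>x)^2=O(x^{-2\alpha})$. Letting $x\to\infty$, we find $\int r_n^2\,dQ=o(|B_n|^2)$. Hence, for each $\zeta>0$,
\[
\sigma^\alpha|B_n|-\Phi_n(\zeta|B_n|)=\int(r_n-\zeta|B_n|)_+\,dQ\le\frac{\int r_n^2\,dQ}{\zeta|B_n|}=o(|B_n|).
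\]
If $a_n\ge2\zeta|B_n|$ along a subsequence, then $\Phi_n(a_n)/\Phi_n(a_n/2)\to1$ along it, contrary to \eqref{profile}. So $b_n\to\infty$, and Theorem \ref{jump} applies.

Finally, \eqref{PhiQ} and \eqref{profile} give $b_n^{-\alpha}Q(r_n>a_n/2)\ge2-\sqrt2$. Take $g\ge\one\{|x|>1\}$. Since $2(1-e^{-v})-(1-e^{-2v})=(1-e^{-v})^2$,
\[
2\Psi_n(g)-\Psi_n(2g)\ge(1-e^{-1/2})^2(2-\sqrt2).
\]
The exponent of a deterministic measure is linear in $g$, so no limit point is deterministic.
\end{proof}

\section{Proofs of Theorems \ref{periods}, \ref{balanced} and \ref{univ}}\label{proofs2}

If $|B_n|=O(a_nb_n^\alpha)$, then \eqref{G} holds. So does \eqref{T}, since the functions $\tP_n$ are uniformly bounded. By Theorem \ref{jump}, the first two proofs therefore reduce to computing $\Psi_n$. Put $\psi(v)=(1-e^{-v})/v$, with $\psi(0)=1$ and $\psi(\infty)=0$.

\begin{proof}[Proof of Theorem \ref{periods}]
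By \eqref{hom}, the identity $1-e^{-v}=v\psi(v)$ and shift invariance,
\begin{equation}\label{palm}
\Psi_n(g)=\frac1{n^d}\sum_{t\in B_n}\int g(y_0)\,\psi\Big(n^{-q}\sum_{u\in B_n-t}g(y_u)\Big)Q(dy).
\end{equation}
Let $K$ be a subgroup of rank $r$, let $z\in(-1,1)^d$, and put $t_n=\lfloor nz\rfloor$ coordinatewise. For each fixed $u$,
\begin{equation}\label{count}
n^{-r}\,|(u+K)\cap(B_n-t_n)|\to\mV_K(z).
\end{equation}
Indeed, for small $\eta>0$ and large $n$, the count lies between the numbers of points of $n^{-1}\Z^r$ in the two convex bodies $\{\lambda:\|z+V\lambda\|_\infty\le1\pm\eta\}$. Their volumes tend to $\mV_K(z)$ as $\eta\downarrow0$, because $\|z\|_\infty<1$. The count is also at most $|K\cap B_{2n}|=O(n^r)$, uniformly in $u$.

Put $G(y)=\sum_{u\in\Zd/K(y)}g(y_u)$, and suppose that $g(y_0)>0$. If $K(y)$ has rank larger than $q$, the argument of $\psi$ in \eqref{palm} at $t=t_n$ tends to infinity, by \eqref{count} with $u=0$. If the rank is $q$, it tends to $\mV_{K(y)}(z)G(y)$. This follows by dominated convergence when $G(y)<\infty$, and by Fatou's lemma otherwise. Let $Q_K$ be the restriction of $Q$ to $\{K(y)=K\}$. Since $\psi\le1$, dominated convergence gives
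\begin{equation}\label{limPsi}
\Psi_n(g)\to\sum_{K:\,\operatorname{rank}K=q}\ \int_{(-1,1)^d}\int g(y_0)\,\psi\big(\mV_K(z)G(y)\big)\,Q_K(dy)\,dz.
\end{equation}

We rewrite this countable sum by a mass transport argument, of the kind used for tail processes by \citet{ps}. Fix $K$. For $F\ge0$ put $\bar F=\sum_{u\in\Zd/K}F\circ\theta_u$. Shift invariance gives
\begin{equation}\label{mt}
\int F_1\bar F_2\,dQ_K=\int\bar F_1F_2\,dQ_K.
\end{equation}
Take $F_1=g(y_0)G^{-1}\one\{0<G<\infty\}$, for which $\bar F_1\le1$. Then $\bar F_2<\infty$ a.e.\ on $\{F_1>0\}$ for every integrable $F_2$. The choice $F_2=\one\{|y_0|>1\}$ shows that $\|y\|_\infty<\infty$ a.e.\ on this set. Next choose $F_2=|y_0|^\alpha\one\{1/k<\|y\|_\infty<k\}$. Integrating first with respect to $\nu_\alpha$ shows that $\int F_2\,dQ\le2\alpha\sigma^\alpha\log k$. Letting $k\to\infty$, we conclude that $\Sigma<\infty$ a.e.\ on $\{F_1>0\}$.

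The integrand in \eqref{limPsi} vanishes outside $\{F_1>0\}$, so we may restrict the integral to $\{\Sigma<\infty\}$. On that set $G<\infty$, since $g(x)\le C|x|^\alpha$. Apply \eqref{mt} to the functions $g(y_0)\psi(\mV_K(z)G)$ and $|y_0|^\alpha\Sigma^{-1}\one\{\Sigma<\infty\}$. The inner integral in \eqref{limPsi} becomes
\[
\int_{\{\Sigma<\infty\}}\frac{|y_0|^\alpha}{\Sigma(y)\mV_K(z)}\big(1-e^{-\mV_K(z)G(y)}\big)Q_K(dy).
\]
This gives the Laplace exponent of the stated limit. Finally, $S_*$ is invariant and $(f_t(s))_t\neq0$. So $f$ vanishes a.e.\ on $S_*$ only if $\mu(S_*)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
Write $S_nF=\sum_{t\in B_n}F\circ\hat\phi_t$. By \eqref{hom},
\[
\Psi_n(g)=\frac{a_n}{|B_n|}\int\big(1-e^{-S_n(g\circ\hat f)/a_n}\big)d\hat\mu.
\]
The function $F=g\circ\hat f-h\kappa(g)$ lies in $L^1(\hat\mu)$ and annihilates every bounded invariant function. By the Hahn--Banach theorem, it is in the closed span of the functions $v-v\circ\hat\phi_t$ with $v\in L^1(\hat\mu)$ and $t\in\Zd$. Since $|B_n\triangle(B_n+t)|=o(|B_n|)$, it follows that $\|S_nF\|_1=o(|B_n|)$. Hence
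\begin{align*}
\Psi_n(g)&=\frac{a_n}{|B_n|}\int\big(1-e^{-\kappa(g)S_nh/a_n}\big)d\hat\mu+o(1)\\
&=\frac1{|B_n|}\sum_{t\in B_n}\int (h\circ\hat\phi_t)\,\kappa(g)\,\psi\big(\kappa(g)S_nh/a_n\big)\,d\hat\mu+o(1).
\end{align*}
Composing the $t$th integrand with $\hat\phi_{-t}$ gives $E[\kappa(g)\psi(\kappa(g)Z_n)]+o(1)$. As $\Psi_n(g)$ is bounded, \eqref{bal} follows from Theorem \ref{jump}. The last assertion follows by taking $J=\kappa(g)$, because the integrand is dominated by the integrable variable $\kappa(g)$.
\end{proof}

The use of towers to prescribe a limit law is a familiar device in ergodic theory; see \citet{aw}. In the next proof we arrange that many towers contribute at each $n$ and that any single one is negligible.

\begin{proof}[Proof of Theorem \ref{univ}]
Let $N_*$ be given by \eqref{cluster}, with Laplace exponent $\Psi_*$.

\emph{Step 1: finite clusters.} By \eqref{radon}, $\Lambda$-a.e.\ $\Delta$ has no mass at $\pm\infty$. For an integer $A\ge1$ define $\Delta_A$ by
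\[
\Delta_A[r,\infty)=A^{-1}\big\lfloor A\,(A\wedge\Delta[r,\infty))\big\rfloor,\qquad r>0,
\]
and in the same way on the negative half line. Then $A\Delta_A$ is a sum of at most $2A^2$ unit masses. Its points are quantiles of $\Delta$, so they depend measurably on $\Delta$. List them, padded with zeros, as a vector $z$ indexed by a cube. Let $\lambda$ be the image of $\Lambda$ under $\Delta\mapsto z$, plus a mass $cA$ at a vector with one entry $1$ and all others $0$.

The tails of $\Delta_A$ are dominated by those of $\Delta$, and $\Delta_A\to\Delta$ vaguely. So \eqref{radon} and dominated convergence give
\[
\iint\Big(1-e^{-A^{-1}\sum_ug(xz_u)}\Big)\nu_\alpha(dx)\lambda(dz)\to\Psi_*(g)\qquad(A\to\infty).
\]
Moreover $\int|z|^\alpha\Delta_A(dz)\le\int2A\wedge (D_x\Delta)(|z|\ge1)\,\nu_\alpha(dx)$, which is $\Lambda$-integrable. By homogeneity we may rescale $z$ to make $\lambda$ a probability measure; if $\lambda=0$, we use the unit mass at the zero vector.

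Now let $A=A_k$ increase sufficiently slowly with $k$. We obtain probability measures $\lambda_k$ on $\R^{B_{m_k}}$ such that
\begin{gather}
\Psi^k(g):=\iint\Big(1-e^{-A_k^{-1}\sum_ug(xz_u)}\Big)\nu_\alpha(dx)\lambda_k(dz)\to\Psi_*(g),\label{approx}\\
A_{k^2}/A_k\to1,\qquad m_k+\int\sum_u|z_u|^\alpha\lambda_k(dz)=O(k^{1/4}).\label{slow}
\end{gather}
If $c=0$ and $\Lambda$ is carried by point measures, then $\Delta_A$ is itself a point measure. Listing its points instead gives \eqref{approx} and \eqref{slow} with $A_k=1$.

\emph{Step 2: the kernel.} After a change of density we may assume that $\mu$ is a probability measure. It has no atoms, since an atom of a free action is wandering. By freeness, for each $m$ there is a set of positive measure whose translates by $B_m$ are disjoint. By passing to a subset, we can make the measure of their union arbitrarily small.

Start with $h^0=1$ and $n_0=0$. Given $h^0,\dots,h^{k-1}$, use \eqref{cons} to choose $n_k>\max(n_{k-1},k^2)$ such that
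\begin{equation}\label{old}
\sum_{l<k}\int\max_{t\in B_n}|h_t^l|^\alpha d\mu\le k^{-2}|B_n|\qquad(n\ge n_k).
\end{equation}
Choose $E_k$ of positive measure such that the sets $\phi_t(E_k)$, $t\in B_{2n_k+m_k}$, are disjoint and their union $T_k$ satisfies
\begin{equation}\label{thin}
\sum_{l<k}\int_{T_k}|h^l|^\alpha d\mu\le2^{-k}.
\end{equation}
Choose a map $z:E_k\to\R^{B_{m_k}}$ with law $\lambda_k$ under $\mu(\cdot\mid E_k)$. Let $h^k$ be the function that vanishes outside $\bigcup_{u\in B_{m_k}}\phi_u(E_k)$ and satisfies
\[
h^k_u(s)=(k^2\mu(E_k))^{-1/\alpha}z_u(s),\qquad s\in E_k,\ u\in B_{m_k}.
\]
By \eqref{slow}, $\int|h^k|^\alpha d\mu=O(k^{-7/4})$.

For $k\ge1$, let $\bar h^k$ be $h^k$ set to zero on $\bigcup_{l>k}T_l$. These functions have disjoint supports. Let $\bar h^0$ be the indicator of the set where they all vanish. Then $f=\sum_{k\ge0}\bar h^k$ is in $L^\alpha(\mu)$ and vanishes nowhere. For $n_k\le n<n_{k+1}$ put
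\[
a_n=A_k,\qquad b_n^\alpha=|B_n|/k.
\]
Since $b_n^\alpha\ge|B_n|^{1/2}$, condition \eqref{G} holds. By \eqref{TL} and Theorem \ref{jump}, it suffices to show that $\Psi_n(g)\to\Psi_*(g)$, for this means that $L_n\Rightarrow N_*$.

\emph{Step 3: convergence.} Let $g$ vanish on $[-\delta,\delta]$, and write $\Psi_n[h]$ for \eqref{Psi} with kernel $h$. If $h$ and $h'$ have disjoint supports, then
\begin{equation}\label{pert}
0\le\Psi_n[h+h']-\Psi_n[h]\le\Psi_n[h']\le(\delta b_n)^{-\alpha}\int\max_{t\in B_n}|h'_t|^\alpha d\mu.
\end{equation}
For $n_k\le n<n_{k+1}$ the right side is at most $\delta^{-\alpha}k\int|h'|^\alpha d\mu$. Removing from $f$ the terms $\bar h^l$ with $l=k$ or $l>k^2$ therefore changes $\Psi_n[f]$ by $O(k^{-1/2})$. By \eqref{old}, removing those with $l<k$ changes it by $O(1/k)$.

Suppose that $k<l<l'$ and that $\bar h^{l'}_t(s)\ne0$ for some $t\in B_n$. Since $n<n_{l'}$, we have $\phi_u(s)\in T_{l'}$, and hence $\bar h^l_u(s)=0$, for all $u\in B_n$. So $\Psi_n$ is additive over the remaining terms. By \eqref{thin} and \eqref{pert}, replacing each $\bar h^l$ by $h^l$ then costs $O(k2^{-k})$ in total. Thus
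\[
\Psi_n[f]=\sum_{k<l\le k^2}\Psi_n[h^l]+o(1).
\]

Only the disjoint sets $\phi_v(E_l)$ with $v\in B_{n+m_l}$ contribute to $\Psi_n[h^l]$. Transport each of them to $E_l$ by the measure preserving map $\hat\phi_{-v}$. This replaces $B_n$ by $B_n+v$. Each set therefore contributes at most $b_n^{-\alpha}l^{-2}\Psi^l(A_lg/A_k)$, with equality when $v\in B_{n-m_l}$. By concavity,
\[
\Psi^l(g)\le\Psi^l(A_lg/A_k)\le(A_l/A_k)\Psi^l(g).
\]
By \eqref{slow}, $m_l/n\to0$ and $A_l/A_k\to1$ uniformly in $k<l\le k^2$. Hence \eqref{approx} gives
\[
\Psi_n[f]=(\Psi_*(g)+o(1))\,k\sum_{k<l\le k^2}l^{-2}+o(1)\to\Psi_*(g).\qedhere
\]
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $d=2$, and let $S$ consist of two copies of $\Z$ with counting measure. On the first copy let $t$ act by adding $t_1$, with cocycle $(-1)^{t_2}$. On the second let it act by adding $t_2$, with trivial cocycle. If $f$ is the indicator of the two origins, then $X_t=(-1)^{t_2}Y_{t_1}+Y'_{t_2}$ for two independent i.i.d.\ sequences $Y$ and $Y'$. The action is conservative with trivial kernel, so the theorem of \citet{roy} does not apply.

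On the first copy $K(s)=\{0\}\times2\Z$, $\Sigma=2$ and $\mV=1$. On the second $K(s)=\Z\times\{0\}$, $\Sigma=1$ and $\mV=2$. Theorem \ref{periods} gives
\[
n^{-1}\sum_{t\in B_n}\delta_{n^{-1/\alpha}X_t}\Rightarrow\sum_i(\delta_{j_i}+\delta_{-j_i})+2\sum_i\delta_{j_i'},
\]
where $\{j_i\}$ and $\{j_i'\}$ are independent $PRM(2\nu_\alpha)$.
\end{example}

\begin{example}
Let $d=1$ and $f_t=f\circ T^t$, where $T$ is invertible and preserves $\mu$, and $f\in L^\alpha(\mu)$ is arbitrary. Assume a Darling--Kac law \citep[Chapter 3]{aar}. That is, $A_k\to\infty$ is regularly varying with index $\tau\in[0,1)$, and for each integrable $h\ge0$,
\[
A_k^{-1}\sum_{l=1}^kh\circ T^l\Rightarrow\mu(h)Y
\]
under every probability measure absolutely continuous with respect to $\mu$. An instance is the shift on two-sided simple random walk paths, with counting measure as initial law, $A_k=\sqrt k$ and $Y=|N(0,1)|$.

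Take $a_n=A_{2n+1}$ and $b_n^\alpha=(2n+1)/a_n$. Telescoping and invariance give
\begin{multline*}
b_n^{-\alpha}\int\big(1-e^{-\sum_{|t|\le n}h\circ T^t/a_n}\big)d\mu\\
=\frac1{2n+1}\sum_{k=0}^{2n}\int a_n(1-e^{-h/a_n})\,e^{-\sum_{l=1}^kh\circ T^l/a_n}\,d\mu.
\end{multline*}
This is at most $\mu(h)$. Since $a_n(1-e^{-h/a_n})\to h$ in $L^1(\mu)$, it converges to $\chi(\mu(h))$, where $\chi(v)=v\int_0^1Ee^{-vu^\tau Y}du$. Apply this to $h=g(xf)$ and integrate in $x$. By Theorem \ref{jump}, $\tN_n$ converges to the random measure with Laplace exponent
\[
\int\chi\Big(\int_Sg(xf)\,d\mu\Big)\nu_\alpha(dx).
\]
\end{example}

\begin{example}\label{noconv}
We construct an ergodic process for which $\tN_n$ has no nondeterministic limit, whatever $a_n$ and $b_n$. Let $h_k=(k+10)!$. Build a tower over the dyadic odometer on $E=\{0,1\}^{\mathbb N}$, with height $h_k-\sum_{l<k}h_l$ where the first zero digit is the $k$th. The tower map $T$ is ergodic and preserves an infinite measure. It therefore has no absolutely continuous invariant probability, and by \citet{sam05} this makes the process with $f_t=\one_E\circ T^t$ ergodic.

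The visits of an orbit to $E$ split into $k$-blocks, which are translates of $\{\sum_{l\le k}e_lh_l:e_l\in\{0,1\}\}$. A $k$-block has $2^k$ points and diameter below $2h_k$, and one starts at any given time on a set of measure $2^{-k}$. Distinct $k$-blocks are more than $h_{k+1}/2$ apart. A $(k+1)$-block consists of two $k$-blocks whose starting points differ by $h_{k+1}$. The set on which $B_n$ cuts a $k$-block has measure $O(2^{-k}h_k)$. Counting the positions of the blocks, we see that the law of $2^{-k}r_n$ under $Q(\cdot\mid r_n>0)$ converges
\[
\text{to }\delta_1\ \text{ along }n=\lfloor\sqrt{h_kh_{k+1}}\rfloor,\qquad
\text{to }\tfrac23\delta_1+\tfrac13\delta_2\ \text{ along }n=h_{k+1}.
\]
In both cases it is carried by $(0,2]$.

Suppose that $\tN_n$ had a nondeterministic limit. By Theorem \ref{jump}, the compound Poisson variables $L_n(|x|>1)$ would converge to a law with nonzero L\'evy measure $\rho$. Along either subsequence, the jump scale $2^k/a_n$ and the rate $b_n^{-\alpha}Q(r_n>0)$ must stay away from zero, since $\rho\ne0$. Tightness then forces both to be bounded. The first subsequence shows that $\rho$ has exactly one atom, and the second that it has exactly two. This is a contradiction.
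\end{example}

\begin{example}\label{sharp}
Let $\alpha\ge1$, and let the $f_t$ be i.i.d.\ and symmetric under a probability measure $\mu$. Write $X_t=\sum_ij_if_t(s_i)$ with $|j_1|>|j_2|>\cdots$. Given $\{j_i\}$ the $X_t$ are i.i.d., and $\sum_i|j_i|=\infty$ a.s.

First take $f_0=\pm1$ and $a_n=1$. For every $b_n\to\infty$, condition \eqref{T} holds and $\Psi_n\to0$. But $X_0$ is conditionally unbounded, so $\tN_n(1,\infty]\to\infty$ in probability if $b_n$ grows slowly enough. Thus Theorem \ref{main} does not extend to the zero limit.

Next choose integers $m_k\ge1$ with $P(|j_1|+\dots+|j_{m_k}|>k)\to1$. For constants $z_k$, $k\ge2$, put $\pi_k=z_k^{-2\alpha}$ and $p_k=\pi_k^{m_k+1}$. Let $|f_0|$ equal $z_k/k$ with probability $2\pi_k$, equal $z_k$ with probability $p_k$, and vanish otherwise. We let $z_k$ grow so fast that these probabilities sum to less than one, $z_{k+1}>(k+1)z_k$, and $\sum_{l>k}z_l^{-\alpha}=o(p_kz_k^\alpha)$. Let $k=k(n)$ increase to infinity so slowly that $a_n:=p_k|B_n|\to\infty$, and put $b_n=z_k$.

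By \eqref{pert}, the values of $|f_0|$ below $z_k$ contribute $O(k^{-\alpha})$ to $\Psi_n(g)$. By the bound $1-e^{-v}\le v$, the values above $z_k$ contribute $o(1)$. The law of large numbers then gives
\[
\Psi_n(g)\to\int\big(1-e^{-(g(x)+g(-x))/2}\big)\nu_\alpha(dx).
\]
So $L_n$ converges and condition (ii) of Theorem \ref{main} holds. However, with probability tending to one, $P(X_0>b_n\mid\{j_i\})\ge\pi_k^{m_k}/2=p_k/(2\pi_k)$. Hence $\tN_n(1,\infty]\to\infty$ in probability. Thus the condition on $a_n$ in Theorem \ref{main} cannot be dropped.
\end{example}

\end{document}
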